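# The scaling function for the angle between the two leading Lyapunov vectors in a stochastic model of spatio-temporal chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an extended chaotic system the angle $\psi$ between the two leading Lyapunov vectors stays mostly near $0$ or $\pi/2$. From simulations and a heuristic argument, Pazó, López and Rodríguez proposed that $\ln\psi$ scales as the square root of the system size $L$, with an unknown scaling function. Here we prove this law for their minimal stochastic model and determine the function. If $\sigma$ is the noise intensity, $\ln\tan\psi/\sqrt{\sigma L}$ converges in distribution to an explicit functional of four Brownian bridges. The same limit holds for a family of lattice models. Its tails decay as $e^{-4s^2}$ and $e^{-8s^2}$, so the two peaks are not mirror images. At every finite $L$ we find $\ln\mathbb P(\psi<\varepsilon)\sim-4(\ln\varepsilon)^2/(\sigma L)$ as $\varepsilon\to0$, which disproves the conjectured existence of a minimal angle.

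## 1. Introduction

Covariant Lyapunov vectors (LVs) are the intrinsic directions of growth and decay in a chaotic system. They have been computed routinely since the work of Wolfe and Samelson (2007) and Ginelli *et al* (2007), and their angles serve to test hyperbolicity. In spatially extended systems the logarithm of the first LV behaves as a Kardar–Parisi–Zhang (KPZ) surface (Pikovsky and Kurths 1994, Pikovsky and Politi 1998, Fukai and Takeuchi 2021). What is known about the next vectors comes mainly from simulations (Szendro *et al* 2007, Pazó *et al* 2008, Rodríguez and López 2023).

Pazó, López and Rodríguez (2013), hereafter PLR, studied the angle $\psi$ between the first two LVs on a ring of size $L$. For the probability density function (PDF) of $\psi_l=\ln\psi$ they proposed

$$Q(\psi_l)=L^{-1/2}\mathcal F(\psi_lL^{-1/2}).\tag{1}$$

Their argument for the exponent uses only the first backward and forward vectors, and does not give $\mathcal F$. They left open how the weights of the peaks at $0$ and $\pi/2$ behave for large $L$. They also conjectured that, in their stochastic model, $\psi$ never falls below some $\psi^c>0$.

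To go further one needs the law of the plane spanned by the two vectors. The closest results concern directed polymers. Barraquand and Le Doussal (2023) found the stationary state of non-crossing polymers on the infinite line. On the ring, Corwin, Gu and Sorensen (2024) found the joint stationary law of positive solutions with different slopes, and De Luca and Le Doussal (2026) computed the free-energy cumulants of two non-crossing polymers by the replica method. These works do not give the second LV, which is periodic and changes sign.

In this work we derive an exact recursion for that plane and solve it for large $L$. This proves (1), identifies $\mathcal F$ and the limiting weights of the peaks, and shows that no $\psi^c$ exists. We build on (i) the time-reversal argument of O'Connell and Yor (2001), combined with a Darboux transformation (compare O'Connell and Warren 2016), and (ii) the geometric $R$-matrix of Frieden (2017).

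## 2. Lyapunov vectors and their angle: Definitions

Consider a stationary linear evolution of functions on a ring, with the Euclidean scalar product and Lyapunov exponents $\lambda_1>\lambda_2>\lambda_3\ge\dots$. Let $b=g_1$ be the first LV. Let $V$ be the plane of perturbations whose past history decays at exponential rate at least $\lambda_2$ as $t\to-\infty$. Both are determined by the past.

The first forward vector $f$ is the first LV of the adjoint evolution, and is determined by the future. The second LV $g_2$ is the direction in $V$ orthogonal to $f$ (Wolfe and Samelson 2007).

Write $V=\mathrm{span}(b,br)$, where the function $r$ is defined up to affine changes. Up to a factor, the plane is encoded by the kernel

$$p(x,y)=b(x)b(y)[r(y)-r(x)].\tag{2}$$

We may take $g_2(x)=\int p(x,y)f(y)\,dy$. Then $b$ and $g_2$ span an area $\|p\|_2\langle b,f\rangle/\sqrt2$, so their angle $\psi\in[0,\pi/2]$ satisfies

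$$\tan\psi=\frac{\|p\|_2\,\langle b,f\rangle}{\sqrt2\,\left|\iint b(x)p(x,y)f(y)\,dx\,dy\right|}.\tag{3}$$

## 3. Stochastic models

### 3.1. Minimal stochastic model

The model used by PLR is the Itô equation

$$\partial_tw=\partial_{xx}w+\zeta w,\qquad\langle\zeta(x,t)\zeta(x',t')\rangle=2\sigma\,\delta(x-x')\delta(t-t'),\tag{4}$$

on a ring of length $L$. Measuring $x$ in units of $L$ and $t$ in units of $L^2/2$ gives

$$\partial_tw=\tfrac12\partial_{xx}w+\kappa\,\xi w,\qquad\kappa=\sqrt{\sigma L},\tag{5}$$

on the unit circle, with $\xi$ a standard white noise.

Positive solutions align exponentially fast with $b$, so $\lambda_1>\lambda_2$. Moreover $b=e^{\kappa B}$, with $B$ a standard Brownian bridge (see Rosati 2022, Corwin *et al* 2024). The propagator has the same law as its adjoint, so $f$ has the law of $b$. It is independent of $(b,V)$.

### 3.2. Lattice model

We also consider the periodic O'Connell–Yor model on $N\ge3$ sites,

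$$dw_j=w_{j-1}\,dt+\gamma\,w_j\circ dW_j,\qquad j\in\mathbb Z_N,\tag{6}$$

with independent Wiener processes $W_j$. Diagonal matrices and their iterated commutators with the shift generate all $N\times N$ matrices. By Hörmander's theorem the propagator therefore has a density on $GL(N)$, and so all exponents are distinct (Guivarc'h and Raugi 1985).

## 4. PDF of $\psi$: scaling function and tails

Let $[x,y]$ be the closed counterclockwise arc from $x$ to $y$. If $x=y$, one of $[x,y]$, $[y,x]$ is a point and the other is the circle. For a function $B$ put $B^\oplus(x,y)=B(x)+B(y)$. For a continuous symmetric $H$ define

$$(\mathcal MH)(x,y)=\max_{s\in[x,y],\ t\in[y,x]}H(s,t),\qquad\mathcal R_BH=B^\oplus+\mathcal M(H-B^\oplus).\tag{7}$$

Given independent standard Brownian bridges $B_0,\dots,B_3$, set $H=\mathcal R_{B_1}\mathcal R_{B_2}B_3^\oplus$ and

$$X=\max H+\max(B_0+B_1)-\max_{x,y}\,[H(x,y)+B_1(x)+B_0(y)].\tag{8}$$

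**Theorem 1.** *In model (4), $\lambda_2$ is finite and simple for all $\sigma,L>0$, so $\psi$ is well defined. As $L\to\infty$,*

$$\kappa^{-1}\ln\tan\psi\longrightarrow X\quad\text{in distribution},\tag{9}$$

*and $X$ has a density $\varrho$. The limit (9) also holds for model (6) at any fixed $\gamma>0$ as $N\to\infty$. In that case $\kappa^2=N\Psi'(\theta)$, where $\Psi$ is the digamma function and $\theta>0$ solves $\Psi(\theta)=-2\ln\gamma$.*

It follows that $\psi_l/\kappa\to\min(X,0)$. This is (1), in the sense of weak convergence, with

$$\mathcal F(z)=\sigma^{-1/2}\varrho(z\sigma^{-1/2}),\qquad z<0.$$

The positive half of $\varrho$ describes the other peak, since $\kappa^{-1}\ln(\pi/2-\psi)\to-\max(X,0)$. The law of $\psi$ itself tends to $q\,\delta_0+(1-q)\,\delta_{\pi/2}$, where $q=\mathbb P(X<0)$.

**Theorem 2.** *As $s\to\infty$,*

$$\ln\mathbb P(X<-s)\sim-4s^2,\qquad\ln\mathbb P(X>s)\sim-8s^2.\tag{10}$$

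Thus $0<q<1$ and both peaks survive. However, the approximate symmetry $\psi\leftrightarrow\pi/2-\psi$ noticed by PLR fails in the scaling limit.

**Theorem 3.** *In model (4), for every fixed $\sigma$ and $L$,*

$$\ln\mathbb P(\psi<\varepsilon)\sim-\frac{4(\ln\varepsilon)^2}{\sigma L}\qquad(\varepsilon\to0).\tag{11}$$

Arbitrarily small angles therefore occur with positive probability.

## 5. Theoretical analysis

Sections 5.1–5.3 establish a recursion for $V$ at finite size. Sections 5.4 and 5.5 solve its large-size form, in which integrals become maxima. Section 5.6 shows that signs do not spoil this replacement, and the last two sections treat the tails. We write $\operatorname{osc}=\max-\min$. The letter $C$ denotes constants that may change from line to line.

### 5.1. An exact recursion for the plane

In model (6) put $h_j=\ln b_j$ and $a_j=b_{j-1}/b_j$, so that $dh_j=a_j\,dt+\gamma\,dW_j$. Modulo additive constants, $h$ has the stationary density

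$$\pi(h)\propto\exp\Big(-\gamma^{-2}\sum_ja_j\Big).\tag{12}$$

Indeed, the drift is the sum of $\frac12\gamma^2\partial_j\ln\pi=\frac12(a_j-a_{j+1})$ and the field $\frac12(a_j+a_{j+1})$, which is divergence-free and orthogonal to $\nabla\pi$.

Time reversal changes the sign of the second part only, so the reversed drift is $-a_{j+1}$. Consequently

$$\gamma\,d\tilde W_j=dh_j-a_{j+1}\,dt$$

defines independent Wiener processes. Their increments before time $0$ are independent of the direction of $b$ at time $0$.

If $w=br$ solves (6), then $\dot r_j=a_j(r_{j-1}-r_j)$. Hence $\tilde w_j=b_j(r_{j+1}-r_j)=a_{j+1}w_{j+1}-w_j$ satisfies

$$d\tilde w_j=\tilde w_{j-1}\,dt+\gamma\,\tilde w_j\circ d\tilde W_j.$$

This is (6) with the new noise. Since the $a_j$ grow subexponentially in time, the map $w\mapsto\tilde w$ sends $V$ into the corresponding plane $\tilde V$. Also $\sum_j\tilde w_j/b_j=0$. This condition selects a single line in $\tilde V$, because $\tilde V$ contains a positive vector. Thus $V$ is recovered from $b$ and an independent copy of the plane.

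We iterate this construction, place site $j$ at $x=j/N$, and use continuum notation for sums and differences. We obtain planes $V_k=e^{\kappa B_k}\mathrm{span}(1,r_k)$, $k\ge1$, with the following properties. Each pair $(e^{\kappa B_k},V_k)$ has the law of $(b,V)$. Each $B_k$ is independent of $(B_l,V_l)_{l>k}$. Finally,

$$r_k'=m_kr_{k+1},\qquad m_k=\frac{e^{\kappa(B_{k+1}-B_k)}}{\int e^{\kappa(B_{k+1}-B_k)}},\tag{13}$$

where the additive constant in $r_{k+1}$ is fixed by $\int m_kr_{k+1}=0$. Integrating (13) over $[x,y]$ gives

$$p_k(x,y)\propto e^{\kappa B_k^\oplus(x,y)}\int_{[x,y]}\!ds\int_{[y,x]}\!dt\;e^{-\kappa B_k^\oplus(s,t)}\,p_{k+1}(s,t).\tag{14}$$

This is a counterpart, for sign-changing solutions, of the periodic Pitman transform of Corwin *et al* (2024).

### 5.2. Sign changes

Every vector in $V$ changes sign at most twice around the ring. To see this, let $T$ be the shift, $(Tw)_j=w_{j+1}$. The propagator of (6) is a limit of products of positive diagonal matrices and matrices $1+\epsilon T^{-1}$, and neither kind increases the number of sign changes. Some coordinate plane is transversal to the subspace with exponents $\le\lambda_3$, so its images approach $V$. Its vectors have at most two sign changes. This property is closed, so stationarity gives the claim.

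Applied to $r_k$ minus any constant, the claim shows that $r_k$ is *unimodal*: it is non-decreasing on one arc and non-increasing on the complementary arc. We deduce that

$$|r_1(y)-r_1(x)|\le|r_2(x)|+|r_3(x)|\quad\text{for all }x,y.\tag{15}$$

Take $x=0$, and suppose that $\Delta=r_1(y)-r_1(0)$ exceeds the right-hand side. Since $m_1$ is a probability density, there are points $0<z<z'<1$ with $r_2(z)\ge\Delta$ and $r_2(z')\le-\Delta$. Likewise, $r_3\ge\Delta-|r_2(0)|>|r_3(0)|$ somewhere before $z$ and somewhere after $z'$, while $r_3<0$ somewhere in between. This contradicts unimodality. Changing the overall sign covers the other case.

Let $m_*=\min(\min m_1,\min m_2)$. Then for every level $\ell$ and every $\eta>0$,

$$\big|\{x:\ |r_1(x)-\ell|\le\eta\operatorname{osc}r_1\}\big|\le C\sqrt\eta/m_*.\tag{16}$$

Indeed, set $\operatorname{osc}r_1=1$. The set consists of at most two arcs. If one has length $\delta$, it contains an arc of length $\delta/5$ on which $r_2$ and $r_3$ keep their signs. There $|r_2|$ is monotone and $\int m_1|r_2|\le2\eta$. So on one half of that arc $|r_2|\le20\eta/(\delta m_*)$, and at some point of this half $|r_3|\le200\eta/(\delta m_*)^2$. Now (15) gives $\frac12\le220\eta/(\delta m_*)^2$.

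On the lattice, rounding adds $C/N$ to the right-hand side of (16). The same bounds hold for every $r_k$.

### 5.3. The continuum limit and the simplicity of $\lambda_2$

Fix $\kappa$ and put $\gamma^2=\kappa^2/N$. After rescaling time and removing a scalar factor, (6) becomes

$$dw_j=N^2(w_{j-1}-w_j)\,dt+\kappa\sqrt N\,w_j\,dW_j.$$

We take $N$ along powers of two and use dyadic times. The drift then makes a whole number of turns when $N$ is large.

*Convergence of the propagator.* In the moving frame, the Fourier mode $|k|\le N/2$ has rate $N^2(e^{-2\pi ik/N}-1)+2\pi iNk$. This tends to $-2\pi^2k^2$ and has real part at most $-8k^2$. Expand the propagator in iterated Itô integrals and Fourier modes, absorbing the phases of the moving frame into the noise. Each term converges to the corresponding term for (5).

The terms are orthogonal. Their mean squares are bounded by $\kappa^{2n}\int\prod_{i=0}^ne^{-16k_i^2\Delta t_i}$, integrated over ordered times. These bounds are summable over $n,k_0,\dots,k_n$, because $\sum_ke^{-16k^2t}\le1+Ct^{-1/2}$. So the propagators converge in law in Hilbert–Schmidt norm.

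*Convergence of the planes.* By (12), the $B_k$ are random-walk bridges with log-gamma steps. They converge to Brownian bridges, and each exponential moment of $\operatorname{osc}B_k$ stays bounded. The functions $r_k/\operatorname{osc}r_k$ are tight in $L^2$ by Helly's theorem, and by (16) their limits are not constant. Along a subsequence we thus obtain planes with all the properties in sections 5.1 and 5.2.

Let $\nu$ be the law of the limiting kernel $p$, up to a factor. It satisfies $p\ne0$ almost everywhere and $p(x,y)=O(|x-y|)$. We must identify $\nu$ with the law of the Lyapunov plane of (5).

*The plane does not collapse.* Let $\Pi$ project each variable onto the Fourier modes $|k|\le1$. For $v\in V$, choose a normalized trigonometric polynomial of degree one with the same signs as $v$. Pairing it with $v$ and using (16) gives

$$\|v\|\le Cm_*^{-2}e^{\kappa\operatorname{osc}B_1}\|\Pi v\|.$$

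So the stationary process $R=\|p\|/\|\Pi p\|$ has moments that stay bounded as $N\to\infty$.

The components of $\Pi p$ have linear drifts with bounded real parts, and quadratic variations at most $C\|p\|^2dt$. By Itô's formula, $\ln\|\Pi p\|$ has drift at least $-CR^2$ and quadratic variation at most $CR^2dt$. The negative part of $\ln(\|p(t)\|/\|p(0)\|)$ therefore has bounded mean, and Fatou's lemma carries this to the limit. Hence the limiting plane remains a plane, $\nu$ is stationary for (5), and $\lambda_1+\lambda_2>-\infty$.

*Simplicity.* We adapt the argument of Guivarc'h and Raugi (1985). Let $S_n$ be the propagator of (5) from time $0$ to $n$, acting on antisymmetric kernels. We use the multiplicative ergodic theorem for compact operators (Ruelle 1982, González-Tokman and Quas 2014). The top exponent $\lambda_1+\lambda_2$ has finite multiplicity $m$. Its covariant subspace $E_n$ is determined by the past and has a complement with slower growth. We need $m=1$.

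Since $\nu$ is also stationary for the adjoint, the measures $S_n^*\nu$ form a martingale. Call its limit $\nu_\infty$. Increments of bounded martingales are square-summable, so $S_n^*G\nu\to\nu_\infty$ as well, for almost every independent propagator $G$ over a dyadic time $\tau\le1$.

Along times at which $E_n$ visits a compact set of subspaces, $S_n^*/\|S_n\|$ has norm limit points $A\neq0$ of finite rank. By Fatou's lemma each satisfies

$$\nu_\infty\ \ge\ \text{the image under }AG\text{ of }\nu\text{ restricted to }\{p:AGp\ne0\}.\tag{17}$$

This inequality survives limits in which $Gp$ converges for $\nu$-almost every $p$. Adding a bounded potential $v(x)/\tau$ to (5) is a Cameron–Martin shift, so it preserves null sets. As $\tau\to0$, the resulting $G$ converges strongly, in probability, to multiplication by $e^{v^\oplus}$. A further limit gives (17) for multiplication by the indicator of $O\times O$, where $O$ is any union of two arcs.

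Write $Ap=\iint A(x,y)p(x,y)$, with a vector-valued $L^2$ kernel. Let the two arcs have length $\delta$ and shrink to a Lebesgue point $(x,y)$ of this kernel. The diagonal blocks contribute $o(\delta^2)$, since $p=O(\delta)$ there. So $\delta^{-2}AGp\to2p(x,y)A(x,y)$. Thus $\nu_\infty$ is the point mass at the direction of $A(x,y)$, for almost every $(x,y)$ where this vector is non-zero. It follows that $A$ has rank one. Its range $z$ is the support of $\nu_\infty$, has law $\nu$, and depends only on the future.

Suppose $m\ge2$. The projective space of $E_0$ is compact, so time averaging gives a stationary unit vector $p^*\in E_0$, up to sign, independent of the future. The quantity

$$\varphi_n=\ln\|S_np^*\|-m^{-1}\ln\big|\det S_n|_{E_0}\big|$$

is a sum of stationary integrable increments, and $\varphi_n/n\to0$. Such sums are recurrent (Atkinson 1976). So, almost surely, there are infinitely many $n$ with $|\varphi_n|<1$ and $E_n$ in a compact set.

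Along these times $S_n/\|S_n\|$ has rank-one limits, which forces $\langle z,p^*\rangle=0$. By independence, $p^*$ is orthogonal to the closed span of the support of $\nu$. This span is invariant under the operators $G$ above, so the same shrinking arcs give $p^*=0$, a contradiction.

Hence $m=1$, that is, $\lambda_2>\lambda_3$, and $z$ is the Lyapunov plane of the adjoint evolution. Under that evolution the limiting stationary pair $(e^{\kappa B_1},V_1)$ is attracted to $(f,z)$, which has the law of $(b,V)$. So (13)–(16) hold for model (5).

### 5.4. The stationary two-point surface

Replacing the integrals in (14) by maxima gives the map $\mathcal R_B$ of (7). This map does not increase $\operatorname{osc}(H-H')$, and it differs from $\mathcal M$ by at most $4\|B\|_\infty$. Also, $\mathcal M^2H$ is the constant $\max H$. Almost surely there are consecutive bridges $B_n,B_{n+1}$ that are as small as we like. Therefore

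$$H_k=\lim_{n\to\infty}\mathcal R_{B_k}\cdots\mathcal R_{B_n}H\tag{18}$$

exists modulo constants, uniformly in the initial $H$. Its law is the unique invariant law of the random map $\mathcal R_B$. In particular it is invariant under rotations.

We claim that this law is that of

$$c^\oplus+d,\qquad d(x,y)=e(x)+e(y)-2\min_{[x,y]}e\quad(0\le x\le y\le1).\tag{19}$$

Here $\sqrt2\,c$ is a standard Brownian bridge and $\sqrt2\,e$ is an independent standard excursion. Thus $d$ is the distance in a Brownian tree (Aldous 1993). We prove the claim through a discrete bijection, which is a case of the $R$-matrix studied by Frieden (2017).

*Two finite sets.* Let $\mathcal B_N$ consist of the integer functions on $\mathbb Z_N$, modulo constants, with $B(i+1)-B(i)\le1$. Let $\mathcal H_N$ consist of the symmetric integer arrays $H(i,j)$, $i\ne j$, modulo constants, with $H(i,i+2)-H(i,i+1)\le1$ and

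$$H(i,k)+H(j,l)=\max\{H(i,j)+H(k,l),\ H(i,l)+H(j,k)\}\tag{20}$$

for distinct $i,j,k,l$ in cyclic order.

*A bijection of $\mathcal H_N\times\mathcal B_N$.* Work with rational functions of a large parameter $\omega$. The degree of a sum of positive terms is then the maximum of their degrees. Put $w_i=\omega^{B(i)}$. Define plane vectors by

$$v_0=(0,-1),\qquad v_i=\omega^{H(0,i)}(1,z_i)\ \ (0<i<N),\qquad v_{i+N}=-v_i,$$

where $z_{i+1}-z_i=\omega^{H(i,i+1)-H(0,i)-H(0,i+1)}$. For $i<j<i+N$, the determinant $p(i,j)=\det(v_i,v_j)$ is positive. By (20) its degree is $H(i,j)$.

With $\Delta_i=p(i,i+1)$, the sequence $v$ is annihilated by

$$D=T^2-\alpha_iT+\Delta_{i+1}/\Delta_i,\qquad\alpha_i=p(i,i+2)/\Delta_i.$$

Put $F=T-\beta_i$, with $\beta_i=w_{i+1}/w_i$. Let $\hat v$ be the antiperiodic solution of $F\hat v=v$, namely $\hat v_i=-\frac12w_i\sum_{i\le s<i+N}v_s/w_{s+1}$. Its determinants are

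$$\hat p(i,j)=\frac{w_iw_j}2\sum_{i\le s<j\le t<i+N}\frac{p(s,t)}{w_{s+1}w_{t+1}}>0.\tag{21}$$

Their degrees $\hat H$ obey (20), by the Plücker relation.

Let $\hat D$ be the operator built from $\hat p$. Since $DF$ annihilates $\hat v$, it factorizes as $DF=\hat F\hat D$, with $\hat F=T-\hat\beta_i$. Comparing coefficients gives

$$\hat\beta_i=\hat w_{i+1}/\hat w_i,\qquad\hat w_i=w_i\Delta_i/\hat\Delta_i,\qquad\alpha_i+\beta_{i+2}=\hat\alpha_{i+1}+\hat\beta_i.$$

All terms are positive, so $\hat\alpha$ and $\hat\beta$ have degree at most one. With $\hat B=\deg\hat w$, we have mapped $(H,B)$ to a pair $(\hat H,\hat B)$ in $\mathcal H_N\times\mathcal B_N$.

To invert the map, note that the components of $v_{i+1}/\Delta_{i+1}$ span $\ker D^{\mathsf T}$. The transposed factorization shows that $\hat F^{\mathsf T}$ maps this kernel onto $\ker\hat D^{\mathsf T}$. The calculation that gave (21) now gives

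$$\frac{\hat w_i\hat w_j\,p(i,j)}{\Delta_i\Delta_j}\propto\sum_{i\le s<j\le t<i+N}\frac{\hat w_s\hat w_t\,\hat p(s+1,t+1)}{\hat\Delta_{s+1}\hat\Delta_{t+1}}.\tag{22}$$

The degree of the right-hand side depends only on $(\hat H,\hat B)$. The case $j=i+1$ recovers $\deg\Delta$, and then $H$ and $B$ follow. The map is thus injective, hence bijective.

Consequently, if $H$ and $B$ are independent and uniform, so are $\hat H$ and $\hat B$. By (21), $\hat H$ is $\mathcal R_BH$ up to shifts of one site.

*Scaling limit.* For $H\in\mathcal H_N$ define $H(i,i)=H(i,i+1)-1$. Between distinct sides $(i,i+1)$ and $(j,j+1)$ of an $N$-gon, draw

$$H(i,j)+H(i+1,j+1)-H(i,j+1)-H(i+1,j)$$

chords. The conditions defining $\mathcal H_N$ say exactly that these numbers are non-negative and that no two chords cross.

By telescoping, $2H(i,j)-H(i,i)-H(j,j)$ counts the chords separating $i$ from $j$. In particular, side $i$ carries $2+H(i,i)-H(i+1,i+1)$ chord ends, so there are $N$ chords. These formulas also reconstruct $H$ from any non-crossing diagram of $N$ chords.

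Let $Y_i$ and $Z_i$ count the chords opened and closed on sides $0,\dots,i-1$. They determine the diagram, and the constraints are $Z_{i+1}\le Y_i$ and $Y_N=Z_N=N$. We have $H(i,i)=2i-Y_i-Z_i$ up to a constant, and the number of chords separating $i<j$ is

$$(Y_i-Z_i)+(Y_j-Z_j)-2\min_{i\le l<j}(Y_l-Z_{l+1}).$$

Under the uniform law, $(Y_i,Z_{i+1})$ is a bridge conditioned to stay in a half-plane. Before conditioning, its coordinates have independent geometric steps of mean one and variance two. Centred lattice bridges in a convex cone, with all moments finite, converge under diffusive scaling to the Brownian excursion in that cone (Duraj and Wachtel 2020). For a half-plane this is a bridge along the boundary and an independent excursion normal to it.

Thus $H/\sqrt{2N}$ converges to (19). The steps of a uniform $B$ are one minus such geometric variables, conditioned to sum to zero, so $B/\sqrt{2N}$ converges to a standard bridge. By continuity, (19) is invariant under $\mathcal R_B$. This proves the claim.

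Finally, put $c=(B_2+B_3)/2$ and $W=(B_2-B_3)/2$, which are independent. Then

$$\mathcal R_{B_2}B_3^\oplus=c^\oplus+W^\oplus-2\min_{[x,y]}W-2\min_{[y,x]}W.$$

A bridge seen from its minimum is an excursion, independent of the uniform position of that minimum (Vervaat 1979). The last expression is therefore a uniform rotation of (19), up to a constant, and has the same law. Hence $(B_1,H_1)$ is distributed as the pair $(B_1,H)$ in (8).

### 5.5. Location of the maxima

Write $H=B_1^\oplus+u$, where $u=\mathcal M\phi$ and $\phi=H_2-B_1^\oplus$. A pair of points that separates $x$ from $z$ also separates one of them from $y$. So every function of the form $\mathcal M\phi$ satisfies

$$u(x,x)\le u(x,y),\qquad u(x,z)\le\max\{u(x,y),u(y,z)\}.\tag{23}$$

Next, let $a$ be a multiple of a Brownian bridge, independent of $d$. Then almost surely

$$\max(a^\oplus+d)>2\max a.\tag{24}$$

Indeed, at $z=\arg\max a$, the functions $d(z,z+\cdot)$ and $a(z)-a(z+\cdot)$ are multiples of independent excursions. Near zero their laws are equivalent to those of independent three-dimensional Bessel processes. By scaling and Blumenthal's zero–one law their ratio is unbounded. Taking $a=c$, or $a=c-B_1$ for $H_2$, shows that neither $H$ nor $\phi$ is maximal on the diagonal.

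Now fix $y$. Given $u$, the path $B_1$ still contains the independent bridge $(B_1+B_2+B_3)/3$. So $u(x,y)+2B_1(x)$ almost surely has a unique maximizer $z$. We claim that

$$u(z,y)>u(z,z).\tag{25}$$

Suppose equality holds. By (23), $z$ then also maximizes $H(x,x)=2c(x)$. The maximizer of $c$ differs from $y$ and is independent of $d$. Rotation invariance and the positivity of $e$ give, for all $x\ne z$,

$$0<d(x,z)+d(z,y)-d(x,y)=u(x,z)-u(x,y).$$

By (23), $u(x,x)\le u(x,y)<u(x,z)\le u(z,y)=u(z,z)$. So $u(x,x)=\max_t\phi(x,t)$ has only one maximizer. But the off-diagonal maximum of $\phi$ supplies two. This proves (25).

We can also show that $X$ has a density. Add a smooth function $\eta$ to $B_1,B_2,B_3$ and subtract it from $B_0$. This leaves $u$ and $B_0+B_1$ unchanged. The derivative of $X$ in this direction is almost surely $\eta(x_1)+\eta(y_1)-2\eta(x_2)$, where $(x_1,y_1)$ and $(x_2,y_2)$ attain the first and last maxima in (8). Since $x_1\ne y_1$, it is non-zero for some $\eta$. A Lipschitz Wiener functional with almost surely non-zero gradient has a density (Bouleau and Hirsch 1991).

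### 5.6. Scaling with the system size

The integrands in (3) and (14) change sign, so we must exclude exponentially accurate cancellations.

Let $B$ be a bridge and $I$ an arc. Take an arc $U\subset I$ without $0$ in its interior, and let $\eta$ be the tent function of height one on $U$. Write $B=\tau\eta+B^\perp$, where $\tau$ is Gaussian with variance $|U|/4$. Let $K$ be a random function such that $(K,B^\perp)$ is independent of $\tau$, and put

$$J=\int_IKe^{\kappa B},\qquad J_U=\int_U|K|\,\eta\,e^{\kappa B}.$$

If $K$ has one sign on $U$, then $J$ is monotone in $\tau$. Changing $\tau$ by $\pm\delta/\kappa$, with $\delta\le1$, moves $J$ by at least $\delta J_U/2$. So $|J|<\delta J_U/2$ requires $\tau$ to lie within $\delta/\kappa$ of the only zero of $J$. Hence

$$\mathbb P\big(K\text{ has one sign on }U,\ |J|<\tfrac\delta2J_U\big)\le\frac{2\delta}{\kappa\sqrt{|U|}}.\tag{26}$$

We use the same bridges $B_k$ for all $\kappa$, and take limits in probability as $\kappa\to\infty$. Say that $K$ *has profile $k$ within $\epsilon$*, where $k$ is continuous, if for each $\epsilon'>\epsilon$:

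- $\kappa^{-1}\ln|K|\le k+\epsilon'$ everywhere, with probability tending to one;
- the measure of the set where $\kappa^{-1}\ln|K|<k-\epsilon'$ tends to zero.

Suppose in addition that $K$ has at most two sign changes and depends on $B$ only outside $I$. Then

$$\Big|\kappa^{-1}\ln|J|-\max_I(k+B)\Big|\le\epsilon+o(1).\tag{27}$$

The upper bound on $|J|$ is immediate. For the lower bound, divide $I$ into $n$ equal arcs and apply (26) to them with $\delta=1$. At most three arcs contain $0$ or a sign change, so a usable one lies within $4/n$ of the maximizer. Let $\kappa\to\infty$ and then $n\to\infty$.

Now suppose that $p_{k+1}$ has some profile $H'$ within $\epsilon$. Apply (27) to the $t$ integral in (14), using Fubini's theorem. The result, as a function of $s$, belongs to $V_{k+1}$ and so has at most two sign changes. It depends on $B_k$ only on $[y,x]$. So (27) applies again to the $s$ integral, and $p_k$ has profile $\mathcal R_{B_k}H'$ within the same $\epsilon$.

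To start this induction, consider the event that $B_n,B_{n+1},B_{n+2}$ are bounded by $\epsilon$. Normalize $\operatorname{osc}r_n=1$. By (16), $p_n$ has profile $0$ within $C\epsilon$ on this event. By section 5.4, $\operatorname{osc}H_n\le C\epsilon$ there too. The induction shows that $p_1/\max|p_1|$ has profile $H_1-\max H_1$ within $C\epsilon$. The event almost surely occurs for some $n$, and $\epsilon$ is arbitrary. Thus $p=p_1$, suitably normalized, has profile exactly $H=H_1$.

It remains to treat the denominator of (3). Put $K(y)=\int b(x)p(x,y)\,dx$. The difference $r(y)-r(x)$ has profile $u$. By (25), for typical $y$ the maximizer $z$ has a neighbourhood $U$ with

$$\max_{U\times U}u<\min_{x\in U}u(x,y).$$

On $U$, the oscillation of $r$ is then negligible compared with $|r(y)-r(x)|$, so the integrand has one sign. Outside $U$ it is exponentially smaller, since $z$ is the only maximizer. So $K$ has profile $\max_x[H(x,y)+B_1(x)]$.

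Moreover $K$ belongs to $V$ and is independent of $f=e^{\kappa B_0}$. A last application of (27) gives the third term of (8). The positive integrals in the numerator of (3) give the first two. This proves Theorem 1 for model (4).

*The lattice at fixed $\gamma$.* By (12), the $a_j$ are independent gamma variables of scale $\gamma^2$, conditioned on $\prod a_j=1$. Their shape parameter is arbitrary. The choice $\theta$ centres $\ln a_j$ and gives it variance $\Psi'(\theta)$. So $\kappa^{-1}\ln b$ converges to a standard bridge, and by reflection so does $\kappa^{-1}\ln f$.

Given the other sites, $h_j$ has a density proportional to $\exp[-2\gamma^{-2}\sqrt{a_ja_{j+1}}\cosh(h_j-\mathrm{const})]$. This density is at most $C(1+\sqrt{a_ja_{j+1}})$, which has bounded mean by the local limit theorem. Consider a sum $\sum K_jb_j^{\pm1}$ whose coefficients do not depend on the summed $b_j$. Its modulus is below $N^{-5}$ times that of a given term with probability $O(N^{-5})$.

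A union bound over the $O(N^4)$ choices of indices in (14) shows that both sums can be replaced by maxima, with a uniform error $O(\ln N)=o(\kappa)$ in the logarithm. On the lattice, four steps connect any two pairs of distinct sites, so four consecutive small bridges erase the initial condition. Hence $p$ again has profile $H$. The denominator is treated as above, with this estimate in place of (27). Theorem 1 is proved.

### 5.7. Tails of the scaling function

The functional (8) is continuous and positively homogeneous. By Schilder's theorem, the constants in (10) are therefore the minima of

$$\mathcal I=\tfrac12\sum_{k=0}^3\int(B_k')^2$$

subject to $X\le-1$ and $X\ge1$, respectively. If $v_k$ is half the total variation of $B_k$, then $\mathcal I\ge2\sum v_k^2$. The tent $\Lambda(x)=2\operatorname{dist}(x,0)$ has height one and action $2$.

*Left tail.* From (8),

$$X\ge\max(B_0+B_1)-\max B_0-\max B_1\ge-\min(v_0,v_1).$$

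So $X\le-1$ requires $\mathcal I\ge4$. Take $B_1=-B_0=\Lambda$ and $B_2=B_3=0$. Then $H=\max\{\Lambda(x),\Lambda(y)\}$ and $X=1+0-2=-1$, with $\mathcal I=4$.

*Right tail.* By (23), $H$ has a maximizer $(x,y)$ in which $x$ maximizes $B_1$. Let $z$ maximize $B_0+B_1$. Evaluate the last maximum of (8) at $(x,y)$, then at the better of $(x,z)$ and $(y,z)$, and then at $(x,z)$. With (23) this gives, in turn,

$$X\le v_0,\qquad X\le B_1(x)-B_1(y),\qquad X\le H(x,y)-H(x,x).\tag{28}$$

Write $H_2=B_2^\oplus+u_2$, with $u_2=\mathcal MA^\oplus$ and $A=B_3-B_2$. Let $(s,t)$ attain the maximum defining $H(x,y)$. The pairs $(x,s)$ and $(x,t)$ both compete in $H(x,x)$, so

$$2X\le2B_1(y)-B_1(s)-B_1(t)+2H_2(s,t)-H_2(x,s)-H_2(x,t).\tag{29}$$

Let $s'$ maximize $A$ on $[s,t]$. Applying (23) to $u_2$ gives

$$2u_2(s,t)-u_2(x,s)-u_2(x,t)\le u_2(s,t)-u_2(x,x)\le A(s')-A(x).$$

Adding the first two inequalities of (28) to (29), we find

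$$\begin{aligned}4X\le v_0&+[B_1(x)-B_1(s)+B_1(y)-B_1(t)]\\&+[B_2(s)-B_2(s')+B_2(t)-B_2(x)]+[B_3(s')-B_3(x)].\end{aligned}$$

Each bracket is an alternating sum over points in cyclic order, so it is at most the corresponding $v_k$. Hence $X\ge1$ requires $\sum v_k\ge4$, and so $\mathcal I\ge8$.

Take $B_0=B_1=\Lambda$ and $B_2=B_3=-\Lambda$. Then $H=|\Lambda(x)-\Lambda(y)|$ and $X=1+2-2=1$, with $\mathcal I=8$. This proves Theorem 2.

### 5.8. Near the tangency at finite size

We now fix $\kappa$ and let $s\to\infty$.

*Upper bound.* Since $g_2\perp f$,

$$\sin\psi\ge\frac{\langle b,f\rangle}{\|b\|\,\|f\|}\ge e^{-\kappa\operatorname{osc}B_0}\int e^{\kappa(B_1-\max B_1)},$$

and the same holds with $B_0$ and $B_1$ exchanged. Except with probability $e^{-s^4/C}$, both bridges have $\frac14$-Hölder constant at most $s^2$. The integral is then at least $s^{-C}$.

So $\psi<e^{-s}$ requires both independent bridges to have range at least $(s-C\ln s)/\kappa$. The range of a bridge satisfies $\ln\mathbb P(\operatorname{osc}B>a)\sim-2a^2$. Therefore

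$$\ln\mathbb P(\psi<e^{-s})\le-(4+o(1))s^2/\kappa^2.$$

*Lower bound.* Write $\kappa B_1=s\Lambda+\kappa\bar B_1$ and $\kappa B_0=-s\Lambda+\kappa\bar B_0$. Change the measure so that $\bar B_0,\bar B_1$ are standard bridges. Consider the event that $\bar B_0,\bar B_1,B_2,B_3,B_4$ are bounded by one. It has a fixed positive probability under the new measure. On it, the Cameron–Martin density of the original measure is $\exp[-4s^2/\kappa^2+O(s)]$.

In (13) normalize $\operatorname{osc}r_2=1$ and $r_1(\frac12)=0$. The density $m_1$ is comparable to $se^{-s\Lambda}$, so $|r_1|\le Ce^{-s\Lambda}$. With $b=e^{\kappa B_1}$ this gives

$$\|br_1\|\le C,\qquad\|b\|\ge e^s/(C\sqrt s).$$

The second LV is $g_2=b(r_1-\bar r)$, where $\bar r=\int r_1bf/\int bf$. Here $bf$ is bounded above and below by constants.

Among the five arcs $[j/s,(j+1)/s]$, $0\le j\le4$, there is one, $U$, on which neither $r_1$ nor $r_2$ changes sign. By (16) applied to $r_2$, we have $|r_2|\ge s^{-2}/C$ on nine tenths of $U$. Integrating (13) gives $|r_1|\ge s^{-2}/C$ on the middle third of $U$.

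Apply (26) to $\bar B_0$ on each of the five arcs, with $\delta=1/s$. Except with probability $O(s^{-1/2})$ under the new measure, it gives $|\bar r|\ge s^{-4}/C$. Then

$$\sin\psi\le\frac{\|br_1\|}{|\bar r|\,\|b\|}\le Cs^5e^{-s}.$$

Under the original measure this has probability at least $\exp[-4s^2/\kappa^2-Cs]$. The two bounds prove Theorem 3.

## 6. Discussion and conclusions

At any finite size, the plane of the two leading LVs obeys the exact recursion (13), driven by independent copies of the first LV. For large systems its logarithmic kernel is a Brownian bridge plus the distance in a Brownian tree. This yields the scaling law of PLR together with its scaling function, and extends the law to the peak at $\pi/2$.

The optimal fluctuations show why the peaks differ. An extreme near-tangency needs large deviations of two bridges, those of the first backward and forward vectors. An extreme approach to orthogonality needs equal deviations of all four bridges, and costs twice as much. The same two-bridge fluctuation produces arbitrarily small angles at finite $L$. The argument of PLR for a minimal angle implicitly bounds the slope of the LV surface, and Brownian surfaces obey no such bound.

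Some questions remain. Formula (8) specifies $\varrho$ and $q$ completely, and allows them to be sampled without integrating any dynamics, but we have not reduced them to closed form. We have proved convergence in distribution, not pointwise convergence of densities. Finally, universality is established here only for models (4) and (6). For deterministic chaos in the KPZ class, (9) is a prediction with no adjustable parameter, since $\kappa$ can be measured from the roughness of the first LV.
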